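\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On convolution and injectivity for exponential functionals of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a L\'evy process $\xi$ drifting to $+\infty$, let $\Phi_\xi$ send the law of an independent L\'evy process $\eta$ to the law of $\int_0^\infty e^{-\xi_{s-}}\,d\eta_s$. We prove the conjecture of Behme, Lindner and Maejima that the range of $\Phi_\xi$ is closed under convolution only if $\xi$ is deterministic. We also show that $\Phi_\xi$ need not be injective. If $\xi$ is a compound Poisson process whose largest jump size $h$ is an atom of the L\'evy measure, then $\Phi_\xi$ is injective if and only if all jumps are multiples of $h$. Further, we give a criterion for an arbitrary distribution to be in the range, and extend weak closedness of the range and continuity of the inverse to varying $\xi$.
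\end{abstract}

\section{Introduction}

Let $\xi$ and $\eta$ be independent real-valued L\'evy processes, with $\xi$ drifting to $+\infty$. Their \emph{exponential functional} is the almost sure limit
\begin{equation}\label{eq-V}
V=\int_0^\infty e^{-\xi_{s-}}\,d\eta_s ,
\end{equation}
whenever this limit exists. It governs the long-time behaviour of the generalized Ornstein--Uhlenbeck process
\begin{equation}\label{eq-GOU}
V_t=e^{-\xi_t}\Big(V_0+\int_0^t e^{\xi_{s-}}\,d\eta_s\Big),\quad t\ge0 .
\end{equation}
Namely, a probability measure $\mu$ is invariant for this Markov process if and only if \eqref{eq-V} converges almost surely and has law $\mu$ (\cite[Theorem 2.1]{LM}, \cite[Theorem 2.1]{BLMaller}). Surveys on exponential functionals are \cite{BY,MS}.

Keeping $\xi$ fixed, one obtains the mapping
\[
\Phi_\xi:\ \law(\eta_1)\mapsto\law\Big(\int_0^\infty e^{-\xi_{s-}}\,d\eta_s\Big).
\]
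Its domain $D_\xi$ consists of the laws $\law(\eta_1)$ for which \eqref{eq-V} converges, and its range is denoted by $R_\xi$. The classical case is the following (cf. \cite[Theorem 17.5]{Sato}).

\begin{example}\label{ex-det}
If $\xi_t=at$ with $a>0$, then $\Phi_\xi$ is a bijection from the infinitely divisible laws with finite $\log^+$-moment onto the selfdecomposable laws. In particular $\Phi_\xi$ is injective, and $R_\xi$ is closed under weak limits and under convolution.
\end{example}

It is natural to ask which of these properties survive for random $\xi$. Behme and Lindner \cite{BL} observed that a distribution in $R_\xi$ determines the law of $\eta$ if its characteristic function is non-zero on a dense set. They deduced injectivity in several cases, among them spectrally negative $\xi$. To our knowledge it has remained open whether $\Phi_\xi$ is always injective. Behme, Lindner and Maejima \cite[Theorem 2]{BLM} proved that $R_\xi$ is weakly closed, and that $\Phi_\xi^{-1}$ is continuous if $\Phi_\xi$ is injective. From this they derived that $R_\xi$ is not closed under convolution when $\xi$ is non-deterministic and $E[e^{-2\xi_1}]<1$ \cite[Corollary 2]{BLM}, and they conjectured that the moment condition is superfluous. Criteria for membership in $R_\xi$ were given for positive distributions in \cite[Theorem 3]{BLM} and for distributions with finite variance in \cite{BS}. See \cite{Behme} for more on the positive part of the range, and \cite{BLR} for other equations satisfied by $\law(V)$.

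In Section~\ref{S2} we give a criterion that applies to every distribution on $\bR$. It is the basic tool of the paper. In Section~\ref{S3} it yields a short proof of a stronger form of \cite[Theorem 2]{BLM}, in which $\xi$ may vary. In Section~\ref{S4} we prove the convolution conjecture in full (Theorem~\ref{thm-conv}). In Section~\ref{S5} we show that injectivity can fail, already for $\xi=N+2N'$ with independent Poisson processes $N$ and $N'$. Theorem~\ref{thm-inj} decides injectivity for a class that contains all compound Poisson processes with finitely many jump sizes, and Proposition~\ref{prop-ucp} proves it for many of the usual parametric models. A test for injectivity that covers every $\xi$ is not obtained.

For a L\'evy process $X$ with triplet $(\gamma_X,\sigma_X^2,\nu_X)$ we write
\[
\Psi_X(u)=-\log E[e^{iuX_1}]=-i\gamma_Xu+\tfrac12\sigma_X^2u^2+\int_\bR\big(1-e^{iut}+iut\one_{|t|\le1}\big)\,\nu_X(dt),
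\]
and we call any such function an \emph{exponent}. An exponent satisfies $\re\Psi\ge0$, $\Psi(-u)=\overline{\Psi(u)}$ and $|\Psi(u)|\le C(1+u^2)$. We identify an infinitely divisible law with its exponent, and so write $\Psi\in D_\xi$ and $\Phi_\xi(\Psi)$. For a finite measure $m$, $\widehat m(u)=\int e^{iut}\,m(dt)$ is its Fourier transform and $\check m$ its image under $t\mapsto-t$. Throughout, $\xi$ drifts to $+\infty$. Then $\xi_t/t$ has an almost sure limit in $(0,\infty]$ \cite[Theorems 4.3 and 4.4]{DM}, and $D_\xi$ contains every infinitely divisible law with finite $\log^+$-moment \cite[Theorem 2]{EM}.

\section{A general criterion for a distribution to be in the range}\label{S2}

It is convenient to view characteristic functions on a logarithmic scale. Given a probability measure $\mu$ and an exponent $\Psi$, put
\[
f(x)=\widehat\mu(e^{-x}),\qquad q(x)=\Psi(e^{-x}),\qquad x\in\bR .
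\]
Thus $f$ is continuous, $|f|\le1$ and $f(+\infty)=1$. Let
\[
Ag(x)=\gamma_\xi g'(x)+\tfrac12\sigma_\xi^2g''(x)+\int_\bR\big(g(x+y)-g(x)-yg'(x)\one_{|y|\le1}\big)\,\nu_\xi(dy)
\]
be the generator of $\xi$, and $A^*$ that of $-\xi$. For $\varphi\in C_c^\infty(\bR)$ we have $A^*\varphi\in L^1(\bR)$ and $\int A^*\varphi\,dx=0$. For bounded $f$ we say that $Af=g$ \emph{weakly} if $\int fA^*\varphi\,dx=\int g\varphi\,dx$ for all such $\varphi$.

\begin{theorem}\label{thm-crit}
For any probability measure $\mu$ on $\bR$ and any exponent $\Psi$, the following are equivalent.
\begin{enumerate}
\item $\Psi\in D_\xi$ and $\Phi_\xi(\Psi)=\mu$.
\item For every $x\in\bR$ and every finite stopping time $T$ of $\xi$,
\begin{equation}\label{eq-FK}
f(x)=E\big[e^{-H_T}f(x+\xi_T)\big],\quad\text{where } H_t=\int_0^tq(x+\xi_s)\,ds .
\end{equation}
\item $Af=qf$ weakly.
\end{enumerate}
\end{theorem}

\begin{proof}
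Let $\eta$ have exponent $\Psi$ and let $V_0$ have law $\mu$. Conditioning on $\xi$ and reversing time on $[0,t]$, we see that the right-hand side of \eqref{eq-FK} with $T=t$ is the characteristic function of \eqref{eq-GOU} at $e^{-x}$. So \eqref{eq-FK} for deterministic times says that $\mu$ is invariant, which is equivalent to (i). It also makes $e^{-H_t}f(x+\xi_t)$ a bounded martingale, so it extends to stopping times. Hence (i) and (ii) are equivalent.

Let $T_K=\inf\{s:|\xi_s|>K\}$ and $P_tf(x)=E[f(x+\xi_t)]$. If (ii) holds, then
\[
t^{-1}\big(P_tf(x)-f(x)\big)=t^{-1}E\big[(1-e^{-H_t})f(x+\xi_t)\big].
\]
As $t\downarrow0$, the contribution of $\{T_K>t\}$ tends to $q(x)f(x)$, boundedly for $x$ in compact sets. The remainder is at most $2P(T_K\le t)/t$. Removing the jumps of modulus greater than $b$ and applying Doob's inequality gives
\[
\limsup_{t\downarrow0}P(T_K\le t)/t\le\nu_\xi(\bR\setminus[-b,b])+C_bK^{-2},
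\]
which is small when first $b$ and then $K$ is large. Therefore $t^{-1}\int(P_tf-f)\varphi\,dx\to\int qf\varphi\,dx$. The same integrals equal $t^{-1}\int_0^t\int(P_sf)A^*\varphi\,dx\,ds$, which tends to $\int fA^*\varphi\,dx$. This is (iii).

Assume (iii), and let $f_\varepsilon=f*\varphi_\varepsilon$ for a standard mollifier $\varphi_\varepsilon$. Then $Af_\varepsilon=(qf)*\varphi_\varepsilon$, so $Af_\varepsilon-qf_\varepsilon\to0$ locally uniformly. By It\^o's formula,
\[
E\big[e^{-H_{t\wedge T_K}}f_\varepsilon(x+\xi_{t\wedge T_K})\big]-f_\varepsilon(x)=E\int_0^{t\wedge T_K}e^{-H_s}(Af_\varepsilon-qf_\varepsilon)(x+\xi_s)\,ds .
\]
Letting $\varepsilon\to0$ and then $K\to\infty$ gives \eqref{eq-FK} for $T=t$.
\end{proof}

\begin{corollary}\label{cor-fibre}
If $\mu=\Phi_\xi(\Psi)$, then the preimages of $\mu$ under $\Phi_\xi$ are exactly the exponents that agree with $\Psi$ on $\{u:\widehat\mu(u)\neq0\}$.
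\end{corollary}

\begin{remark}
The proof is the usual Feynman--Kac argument, and another form of the necessity of (iii) is contained in \cite[Section 4]{BL}. The point here is sufficiency without assumptions on $\mu$, which was left open in \cite[Remark 3]{BLM}.
\end{remark}

\section{Closedness of the range when $\xi$ varies}\label{S3}

We first show that a single average controls an exponent near the origin. Fix $\varphi_0\in C_c^\infty((0,1))$ with $\varphi_0\ge0$ and $\int\varphi_0\,dx=1$.

\begin{lemma}\label{lem-av}
There is a constant $C$ such that, for every exponent $\Psi$ and every $r>0$,
\[
\sup_{|u|\le r}|\Psi(u)|\le C\,\Big|\int\varphi_0(x)\Psi(re^{-x})\,dx\Big| .
\]
\end{lemma}

\begin{proof}
By scaling let $r=1$, and call the integral $I$. Let $(\gamma,\sigma^2,\nu)$ be the triplet of $\Psi$ and $v=\sigma^2+\int(t^2\wedge1)\,\nu(dt)$. The function $t\mapsto\int\varphi_0(x)(1-\cos(te^{-x}))\,dx$ is continuous and positive for $t\ne0$. It is of order $t^2$ at $0$ and tends to $1$ at $\pm\infty$. Hence $\re I\ge cv$ with $c>0$ depending only on $\varphi_0$. Moreover $|\Psi(u)+i\gamma u|\le2v$ for $|u|\le1$, so $|\gamma|/e\le|I|+2v$. The claim follows.
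\end{proof}

For $\xi^{(n)}=\xi$, the next result gives back \cite[Theorem 2]{BLM}.

\begin{theorem}\label{thm-closed}
Let $\xi,\xi^{(1)},\xi^{(2)},\dots$ drift to $+\infty$, with $\xi^{(n)}_1\to\xi_1$ in distribution. Let $\rho_n\in D_{\xi^{(n)}}$, and suppose that $\mu_n=\Phi_{\xi^{(n)}}(\rho_n)$ converges weakly to a probability measure $\mu$. Then $(\rho_n)$ is tight, and each of its limit points $\rho$ satisfies $\rho\in D_\xi$ and $\Phi_\xi(\rho)=\mu$. In particular $\mu\in R_\xi$, and $(\rho_n)$ converges if $\mu$ has only one preimage under $\Phi_\xi$.
\end{theorem}

\begin{proof}
Let $A_n^*$ be the generator of $-\xi^{(n)}$ and let $\varphi\in C_c^\infty(\bR)$. In Khintchine's canonical form,
\[
A_n^*\varphi=-\tilde\gamma_n\varphi'+\int_\bR g_y\,\tilde\nu_n(dy),\qquad g_y=\frac{1+y^2}{y^2}\Big(\varphi(\cdot-y)-\varphi+\frac{y\varphi'}{1+y^2}\Big),\quad g_0=\frac{\varphi''}2 .
\]
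The numbers $\tilde\gamma_n$ converge, and the finite measures $\tilde\nu_n$ converge weakly, to the corresponding quantities for $\xi$ \cite[\S19, Theorem 1]{GK}. Since $y\mapsto g_y$ is bounded and continuous with values in $L^1$, we get $A_n^*\varphi\to A^*\varphi$ in $L^1$.

Let $\Psi_n$ be the exponent of $\rho_n$. Put $s_n(r)=\sup_{|u|\le r}|\Psi_n(u)|$ and $\delta(r)=\sup_n\sup_{|u|\le r}|\widehat\mu_n(u)-1|$. By tightness of $(\mu_n)$, $\delta(r)\to0$ as $r\downarrow0$. Theorem~\ref{thm-crit}, applied with a translate of $\varphi_0$, gives
\[
\int\varphi_0(x)\Psi_n(re^{-x})\widehat\mu_n(re^{-x})\,dx=\int\big(\widehat\mu_n(re^{-x})-1\big)A_n^*\varphi_0(x)\,dx=:\varepsilon_n(r).
\]
As $(A_n^*\varphi_0)$ converges in $L^1$ and $\delta(r)\to0$, we have $\sup_n|\varepsilon_n(r)|\to0$ as $r\downarrow0$. By Lemma~\ref{lem-av}, $s_n(r)\le C(|\varepsilon_n(r)|+\delta(r)s_n(r))$, and so $\sup_ns_n(r)\to0$. Hence the functions $e^{-\Psi_n}$ are equicontinuous at $0$, and $(\rho_n)$ is tight.

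If $\rho_n\to\rho$ along a subsequence, then $\rho$ is infinitely divisible and $\Psi_n$ converges locally uniformly to its exponent. Condition (iii) of Theorem~\ref{thm-crit} passes to the limit, which finishes the proof.
\end{proof}

\section{On convolutions of distributions in the range}\label{S4}

The argument of \cite{BLM} rests on the central limit theorem and therefore needs moments. We show instead that one explicit convolution of two elements of $R_\xi$ lies outside $R_\xi$. If $\xi$ has positive jumps, the obstruction is the decay of the characteristic function.

\begin{proposition}\label{prop-pos}
Suppose that $\nu_\xi((0,\infty))>0$, and let $\mu=\Phi_\xi(\Psi)$ with $\Psi(u)=u^2$. Then $\mu*\mu\notin R_\xi$.
\end{proposition}

\begin{proof}
We have $\widehat\mu(u)=E\exp(-u^2\int_0^\infty e^{-2\xi_s}ds)$, which is positive and decreases to $0$ on $[0,\infty)$. Choose $b>0$ with $\lambda=\nu_\xi([b,\infty))>0$, and let $\xi'$ be $\xi$ with the jumps in $[b,\infty)$ removed. Put $t=u^{-2}$. For large $u$, the event that $\inf_{s\le t}\xi'_s\ge-b/2$ and that a removed jump occurs by time $t$ has probability at least $\lambda t/4$. On this event $u^2\int_0^te^{-2\xi_s}ds\le e^b$ and $\xi_t\ge b/2$. By \eqref{eq-FK} there is $c>0$ with $\widehat\mu(u)\ge cu^{-2}\widehat\mu(ue^{-b/2})$ for large $u$. Iterating this $O(\log u)$ times gives
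\begin{equation}\label{eq-lower}
\widehat\mu(u)\ge\exp\big(-C(\log u)^2\big)\quad\text{for large }u .
\end{equation}

Suppose that $\mu*\mu=\Phi_\xi(\widetilde\Psi)$. Since $\widehat\mu^{\,2}$ is positive, Theorem~\ref{thm-crit}(iii) shows that $\widetilde\Psi$ is real. Choose $K>1$ with $\widetilde\Psi(u)\le K^2u^2$ for $u\ge1$. For $u\ge1$, apply \eqref{eq-FK} to $\mu*\mu$ with $T=\inf\{s:ue^{-\xi_s}<1\}$. This gives
\[
\widehat\mu(u)^2\ge\widehat\mu(1)^2\,E\exp\Big(-K^2u^2\int_0^Te^{-2\xi_s}ds\Big)\ge\widehat\mu(1)^2\,\widehat\mu(Ku).
\]
So $g=\widehat\mu/\widehat\mu(1)^2$ satisfies $g(Ku)\le g(u)^2$ for $u\ge1$. Taking $u_1\ge1$ with $g(u_1)\le1/e$, we obtain $\widehat\mu(K^nu_1)\le\exp(-2^n)$ for all $n$. This contradicts \eqref{eq-lower}.
\end{proof}

Without positive jumps, the obstruction is the sign of the L\'evy measure. We use the first passage decomposition by which selfdecomposability of $V$ is proved in \cite{BertLM}.

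\begin{proposition}\label{prop-neg}
Suppose that $\xi$ is non-deterministic and $\nu_\xi((0,\infty))=0$. Let $\eta$ be a compound Poisson process of rate $1$ whose jump law $\upsilon$ is uniform on $[1,2]$, and let $\mu=\Phi_\xi(\Psi_\eta)$. Then $\check\mu\in R_\xi$, but $\mu*\check\mu\notin R_\xi$.
\end{proposition}

\begin{proof}
Replacing $\eta$ by $-\eta$ shows that $\check\mu\in R_\xi$. For $a>0$ let $T_a$ be the first passage time of $\xi$ above $a$, so that $\xi_{T_a}=a$. Let $\rho_a$ be the law of $Y_a=\int_{(0,T_a]}e^{a-\xi_{s-}}\,d\eta_s$. The strong Markov property gives
\begin{equation}\label{eq-sd}
\widehat\mu(e^au)=\widehat\rho_a(u)\,\widehat\mu(u).
\end{equation}
Thus $\mu$ is selfdecomposable. By Example~\ref{ex-det}, $\widehat\mu(u)=\exp(-\int_0^u\Psi_Z(v)\,dv/v)$ for some L\'evy process $Z$, and then $\rho_a=\law(\int_0^ae^s\,dZ_s)$ by \eqref{eq-sd}.

The law $\rho_a$ is carried by $[0,\infty)$ and $\rho_a(\{0\})=E[e^{-T_a}]\in(0,1)$. Hence $Z$ is a compound Poisson process without drift. Let $\pi$ be its L\'evy measure and $\theta\in(0,\infty)$ its rate. Then $\rho_a=e^{-\theta a}\delta_0+\rho_a^+$, where $\rho_a^+$ is a non-zero measure on $(0,\infty)$, and $\rho_a^+/a\to\pi$ weakly as $a\downarrow0$.

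Given $\xi$ and the jump times of $\eta$, the variable $Y_a$ is either $0$ or a sum of independent variables that are uniform on intervals $[c,2c]$ with $c\ge1$. So $\rho_a^+$ is carried by $[1,\infty)$ and has a density bounded by $1-e^{-\theta a}\le\theta a$. It follows that $\pi$, too, is absolutely continuous and carried by $[1,\infty)$.

The function $f(x)=\widehat\mu(e^{-x})$ has no zeros, and its derivative $f'(x)=\Psi_Z(e^{-x})f(x)$ is bounded and continuous. For smooth $g$ that is bounded together with its derivatives,
\[
A|g|^2=2\re(\bar g\,Ag)+\sigma_\xi^2|g'|^2+\int|g(\cdot+y)-g|^2\,\nu_\xi(dy).
\]
Apply this to the mollifications $f_\varepsilon$, for which $Af_\varepsilon\to qf$ locally uniformly. Since $|f_\varepsilon(x+y)-f_\varepsilon(x)|^2\le C(1\wedge y^2)$, we may let $\varepsilon\to0$. So the identity holds weakly for $g=f$, with $Af=qf$.

Now suppose that $\mu*\check\mu=\Phi_\xi(\widetilde\Psi)$. By Theorem~\ref{thm-crit}, $A|f|^2=\widetilde\Psi(e^{-\cdot})|f|^2$ weakly. Comparing the two expressions for $A|f|^2$ and using \eqref{eq-sd}, we find
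\[
\widetilde\Psi(u)=2\re\Psi_\eta(u)+\sigma_\xi^2\,|\widehat\pi(u)-\theta|^2+\int_{(-\infty,0)}|\widehat\rho_{|y|}(u)-1|^2\,\nu_\xi(dy)
\]
for $u>0$, and then for all $u$ by symmetry. Hence $\widetilde\Psi=\widehat m$, where
\[
m=2\delta_0-\upsilon-\check\upsilon+\sigma_\xi^2\,(\pi-\theta\delta_0)*(\check\pi-\theta\delta_0)+\int(\rho_{|y|}-\delta_0)*(\check\rho_{|y|}-\delta_0)\,\nu_\xi(dy).
\]
This is a finite signed measure, because $\rho_a-\delta_0$ has total variation at most $2(1\wedge\theta a)$, and $m(\bR)=0$. By uniqueness of the L\'evy--Khintchine representation, the L\'evy measure of $\widetilde\Psi$ equals $-m$ on $\bR\setminus\{0\}$. But for $B=(-1,1)\setminus\{0\}$,
\[
m(B)=\sigma_\xi^2\,(\pi*\check\pi)(B)+\int(\rho^+_{|y|}*\check\rho^+_{|y|})(B)\,\nu_\xi(dy).
\]
Every non-zero atomless finite measure $\zeta$ satisfies $(\zeta*\check\zeta)(B)\ge\sum_{k\in\bZ}\zeta([k,k+1))^2>0$. As $\sigma_\xi^2>0$ or $\nu_\xi\neq0$, we get $m(B)>0$, a contradiction.
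\end{proof}

Example~\ref{ex-det} and the two propositions prove the conjecture from \cite{BLM}.

\begin{theorem}\label{thm-conv}
Let $\xi$ be any L\'evy process drifting to $+\infty$. Then $R_\xi$ is closed under convolution if and only if $\xi$ is deterministic.
\end{theorem}

\section{Some results on injectivity of $\Phi_\xi$}\label{S5}

By Corollary~\ref{cor-fibre}, injectivity can fail only if some $\mu\in R_\xi$ has a characteristic function that vanishes on an interval. We construct such distributions by first producing one zero and then spreading it over an interval.

Until the last subsection, $\xi$ is a compound Poisson process drifting to $+\infty$ such that, for some $h>0$,
\begin{equation}\label{eq-top}
\nu_\xi(\{h\})>0\quad\text{and}\quad\nu_\xi((h,\infty))=0 .
\end{equation}
Dividing $A$ and $\Psi$ by the jump rate, we may assume that $\nu=\nu_\xi$ is a probability measure. Put $p=\nu(\{h\})$. Let $S_k=X_1+\dots+X_k$ be a random walk with step law $\nu$. Then $S_k/k$ converges almost surely to a positive constant. For $\Psi\in D_\xi$ set
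\[
r=\frac1{1+q},\qquad W_l(x)=\prod_{k=0}^lr(x+S_k),
\]
so that $|W_l|\le1$. By Theorem~\ref{thm-crit}, the function $f$ belonging to $\Phi_\xi(\Psi)$ solves
\begin{equation}\label{eq-cp}
(1+q(x))f(x)=\int f(x+y)\,\nu(dy),\qquad f(+\infty)=1 .
\end{equation}
Iteration shows that every bounded measurable solution of \eqref{eq-cp} equals $\lim_lE[W_l(x)]$. So $f$ is the only one. If $|q(x)|\le Ce^{-x/2}$, the infinite product $W_\infty$ converges almost surely and $f(x)=E[W_\infty(x)]$.

Let $\cS$ be the class of exponents of the form $\Psi^\circ(u)+\varepsilon|u|^{1/2}$, where $\varepsilon>0$ and $\Psi^\circ$ is the exponent of a law with finite $\log^+$-moment. Then $\cS\subset D_\xi$. We call $\Psi\in\cS$ \emph{regular} if $q\in C^2(\bR)$ and $|q^{(i)}(x)|\le Ce^{-x/2}$ for $i=0,1,2$ and all $x$.

\subsubsection*{Construction of a zero}

The guiding idea is that of Yang and Lee \cite{YL}: coexistence of two phases forces a partition function to have complex zeros. Here the phases are the paths that stay on the lattice $h\bZ$ and those that leave it. We tell them apart with a lacunary trigonometric sum, in the spirit of Riesz products.

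\begin{proposition}\label{prop-zero}
If $\nu$ is not carried by $h\bZ$, then there is a regular $\Psi\in\cS$ for which $f$ has a real zero.
\end{proposition}

\begin{proof}
\emph{Step 1: reference exponents.} Let $\beta$ be an even $C^\infty$ characteristic function that is non-increasing on $[0,\infty)$ and vanishes on $[1,\infty)$. The normalized convolution square of an even unimodal bump function will do. Let $\omega$ be the corresponding probability density. For $Q\ge1$, denote by $q_Q,r_Q,f_Q$ the functions belonging to the exponent $Q(1-\beta)$. Then $q_Q$ is non-increasing and equals $Q$ on $(-\infty,0]$, while $f_Q$ is positive and non-decreasing. By \eqref{eq-cp},
\begin{equation}\label{eq-harnack}
f_Q(x)\ge\frac p{1+Q}\,f_Q(x+h),\quad x\in\bR .
\end{equation}
We also claim that, for every $\Delta>0$,
\begin{equation}\label{eq-steep}
\sup_{x\le0}\,f_Q(x-\Delta)/f_Q(x)\to0\quad\text{as }Q\to\infty .
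\end{equation}
Indeed, $1-\beta(u)$ is asymptotic to a positive multiple of $u^2$ at $0$. So there is $z_0\ge0$, independent of $Q$, with $q_Q(z-\Delta)\ge e^\Delta q_Q(z)$ for $z\ge z_0$. Also $q_Q\ge1$ on $[z_0,z_Q]$, where $z_Q\to\infty$. The ratio $r_Q(z-\Delta)/r_Q(z)$ is at most $2/(1+e^\Delta)<1$ on this interval, and at most $1$ elsewhere. A walk started at $x\le0$ visits the interval at least $\lfloor(z_Q-z_0)/h\rfloor$ times, since its steps are at most $h$. Comparing $W_\infty(x-\Delta)$ with $W_\infty(x)$ proves \eqref{eq-steep}.

\emph{Step 2: a tilted walk with two phases.} Let $n$ be large. Choose $\ell=\ell_n\le-n$ so small that
\begin{equation}\label{eq-near}
P\big(0<\operatorname{dist}(S_k,h\bZ)\le2e^\ell\text{ for some }k\le n\big)\le p^n/n .
\end{equation}
Put $x_0=\ell-nh$ and $Y_k=x_0+S_k$. Let $P_{n,Q}$ have density $\prod_{k\ge0}r_Q(Y_k)/f_Q(x_0)$ with respect to $P$. Since $Y_k\le\ell<0$ for $k\le n$, its density on $\sigma(X_1,\dots,X_n)$ is
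\begin{equation}\label{eq-dens}
(1+Q)^{-n}f_Q(Y_n)/f_Q(x_0)\le p^{-n},
\end{equation}
where we used \eqref{eq-harnack}. In particular $X_1,\dots,X_n$ are exchangeable under $P_{n,Q}$.

Given the past, the law of $X_{k+1}$ is proportional to $f_Q(Y_k+y)\,\nu(dy)$. For $k<n$, the conditional probability of $\{X_{k+1}\neq h\}$ is therefore at most
\[
\theta(Q):=\frac1p\int_{y<h}\,\sup_{z\le0}\frac{f_Q(z-h+y)}{f_Q(z)}\,\nu(dy),
\]
and $\theta(Q)\to0$ as $Q\to\infty$ by \eqref{eq-steep}. By \eqref{eq-harnack}, the conditional probability of $\{X_{k+1}\notin h\bZ\}$ is at least
\[
\vartheta(Q):=\int_{y\notin h\bZ}\Big(\frac p{1+Q}\Big)^{\lceil(h-y)/h\rceil}\nu(dy)>0 .
\]
Consider the fraction of time spent off the lattice,
\[
D_n=n^{-1}\,\#\{1\le k\le n:S_k\notin h\bZ\}.
\]
The probability $P_{n,Q}(D_n=0)$ is continuous in $Q$ and lies between $1-n\theta(Q)$ and $(1-\vartheta(Q))^n$. So for large $n$ there is $Q_n\ge1$ for which it equals $1/2$. As $\vartheta$ is positive and non-increasing, $Q_n\to\infty$. From now on $Q=Q_n$, and we write $P_n$ for $P_{n,Q_n}$ and $E_n$ for its expectation.

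With $P_n$-probability at least $1/2-\theta(Q_n)$, the first $n$ steps include one in $h\bZ$ and one outside $h\bZ$. Arrange such a list of steps in uniformly random order. With probability $2k(n-k)/(n(n-1))$, exactly one of these two steps is among the first $k$, and swapping them then changes $S_k$ modulo $h$. So $S_k\notin h\bZ$ with probability at least $k(n-k)/(n(n-1))$. Summing over $k$ and using exchangeability gives $E_n[D_n]\ge(1/2-\theta(Q_n))/6$. Along a subsequence, $D_n$ therefore converges in law to a variable $D\in[0,1]$ with $P(D=0)\ge1/2$ and $E[D]\ge1/12$. Thus $D$ is not constant.

Fix an integer $c$ with $e^{-ch}\le(1-e^{-h})/2$, and let $\tau=\#\{k\ge0:Y_k\le\ell+ch\}$. Then $\tau>n$, and $\ell+ch<0$ for large $n$. Stopping at the $(t+1)$-th visit to $(-\infty,\ell+ch]$ and using \eqref{eq-harnack}, we get
\[
P_n(\tau>t)\le(1+Q)^{-t}\,\frac{f_Q(\ell+ch)}{f_Q(x_0)}\le p^{-n-c}(1+Q)^{n+c-t},\quad t=0,1,2,\dots
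\]
Since $Q_n\to\infty$, it follows that
\begin{equation}\label{eq-tau}
\tau/n\to1\text{ in $P_n$-probability},\qquad\limsup_nE_n[e^{R\tau/n}]<\infty\ \text{ for all }R>0 .
\end{equation}

\emph{Step 3: a holomorphic family of exponents.} For $|j|\le n$ put $u_j=e^{-x_0-jh}\ge e^{-\ell}$. For large $n$ these points are at least $2$ apart. Let $Z(t)=\sum_{|j|\le n}e^{-iu_jt}$ and $a=n^{-3/2}$. For complex $w$ with $|w|<n^{1/4}/2$, consider
\[
Q\,\omega(t)\Big(1-(2n+1)a+a|Z(t)|^2+\frac2n\re\big(wZ(t)\big)\Big).
\]
For large $n$ this function is non-negative, because $2|wZ|/n\le1/2+a|Z|^2$. It is thus the L\'evy density of a compound Poisson process with moments of all orders. Taking Fourier transforms, its exponent is given for $u>0$ by
\[
\Psi_w(u)=Q\Big(1-\beta(u)-\frac wn\,b_1(u)-a\,b_2(u)\Big),
\]
where
\[
b_1(u)=\sum_j\beta(u-u_j),\qquad b_2(u)=\sum_{i\ne j}\beta(u-u_i+u_j).
\]
We have $0\le b_1\le1$ and $b_1(u_j)=1$. If $u>0$ and $\beta(u-u_i+u_j)\neq0$ with $i\ne j$, then $e^{-ch}u_i\le u\le u_i$. This leaves at most $c+1$ values of $i$, and at most one $j$ for each, so $0\le b_2\le c+1$. Both $b_1(e^{-x})$ and $b_2(e^{-x})$ vanish for $x>\ell+ch$.

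Let $F_n(w)$ be the value at $x_0$ of the function $f$ belonging to $\Psi_w$, divided by $f_Q(x_0)$. It is a bounded limit of holomorphic functions of $w$, hence holomorphic, and $F_n(0)>0$. Put $N=\sum_{k\ge0}b_1(e^{-Y_k})\le\tau$. Uniformly for bounded $w$, and with a deterministic constant in the error term,
\begin{align}
F_n(w)&=E_n\prod_{k\ge0}\Big(1-\frac Q{1+Q}\Big(\frac wn\,b_1(e^{-Y_k})+a\,b_2(e^{-Y_k})\Big)\Big)^{-1}\notag\\
&=E_n\exp\Big(\frac Q{1+Q}\,\frac{wN}n+O(\tau n^{-3/2})\Big).\label{eq-Fn}
\end{align}

\emph{Step 4: the limit.} We show that $N/n-(1-D_n)\to0$ in $P_n$-probability. The times $k\notin\{1,\dots,n\}$ contribute at most $\tau-n$ to $N$. Let $1\le k\le n$. On $\{\tau\le2n\}$ the walk never goes below $x_0-nh$, since it would need more than $2n$ steps to climb above $\ell$ from there. So on this event $S_k\in h\bZ$ implies $b_1(e^{-Y_k})=1$. On the other hand, $b_1(e^{-Y_k})\ne0$ implies $\operatorname{dist}(S_k,h\bZ)\le2e^\ell$. By \eqref{eq-near} and \eqref{eq-dens}, outside an event of $P_n$-probability at most $1/n$ this happens only when $S_k\in h\bZ$. The claim now follows from \eqref{eq-tau}.

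By \eqref{eq-tau} and \eqref{eq-Fn}, the functions $F_n$ are eventually bounded on each compact set. Along our subsequence they converge pointwise, hence locally uniformly, to
\[
F(w)=E\big[e^{w(1-D)}\big].
\]
This is an entire function with $|F(w)|\le e^{|w|}$. If it had no zero, Hadamard's theorem would give $F(w)=e^{\alpha w}$ for some $\alpha$, and $D$ would be constant. So $F$ has a zero, and by Hurwitz's theorem so does some $F_n$.

Fix this $n$ and replace $\Psi_w$ by $\Psi_w+\varepsilon|u|^{1/2}$. The value $f(x_0)$ is again holomorphic in $w$ and bounded by $1$. As $\varepsilon\downarrow0$ it tends to $f_Q(x_0)F_n(w)$ by dominated convergence. By Hurwitz's theorem again, $f(x_0)=0$ for some $\varepsilon>0$ and some $w$. The corresponding exponent is regular, because $\Psi_w$ is smooth, vanishes at $0$ and is constant for large $u$.
\end{proof}

\subsubsection*{From a zero to an interval of zeros}

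Exponents in $\cS$ can be modified locally. A complex function $\kappa\in C_c^2((0,\infty))$ is extended to $\bR$ by $\kappa(0)=0$ and $\kappa(-u)=\overline{\kappa(u)}$.

\begin{lemma}\label{lem-room}
For each $\Psi\in\cS$ there is $c>0$ such that $\Psi+\kappa\in\cS$ whenever $\kappa\in C_c^2((0,\infty))$ and $\|\kappa\|_{L^1}\|\kappa''\|_{L^1}^3\le c$.
\end{lemma}

\begin{proof}
By Fourier inversion and $\kappa(0)=0$, we have $\kappa(u)=-\int(1-e^{iut})g(t)\,dt$ with a real function $g$ satisfying
\[
|g(t)|\le\min\big(\|\kappa\|_{L^1},\,\|\kappa''\|_{L^1}t^{-2}\big)\le c^{1/4}|t|^{-3/2}.
\]
The L\'evy density of $|u|^{1/2}$ is a multiple of $|t|^{-3/2}$. So for small $c$ the function $\frac\varepsilon2|u|^{1/2}+\kappa(u)$ is the exponent of a law with finite $\log^+$-moment.
\end{proof}

\begin{proposition}\label{prop-flat}
Let $\Psi\in\cS$ be regular, and suppose that $f(x_0)=0$. Then there is $\widetilde\Psi\in\cS$ whose function $\tilde f$ vanishes in a neighbourhood of $x_0$.
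\end{proposition}

\begin{proof}
\emph{Step 1: smoothness.} Put $\alpha(x)=1\wedge e^{-x/2}$. Since $\Psi$ is regular and $\re q\ge\varepsilon e^{-x/2}$, there are $c,C>0$ with $|r|\le e^{-c\alpha}$ and $|(\log r)'|+|(\log r)''|\le C\alpha$. With $\Sigma=\sum_{k\le l}\alpha(x+S_k)$, the first two derivatives of $W_l$ are bounded by a multiple of $(\Sigma+\Sigma^2)e^{-c\Sigma}$. They are thus bounded by one deterministic constant for all $l\le\infty$. In particular $f\in C^2(\bR)$.

The walk is transient, so its renewal measure $U=\sum_{l\ge0}\nu^{*l}$ satisfies $\sup_xU([x,x+1])<\infty$, and $U([x,x+1])\to0$ as $x\to-\infty$. For $j\in C_c^2(\bR)$ define
\[
Gj(x)=\sum_{l\ge0}E\big[W_l(x)\,j(x+S_l)\big].
\]
Then $Gj$ is bounded and of class $C^2$, $Gj(+\infty)=0$, and conditioning on $X_1$ gives
\begin{equation}\label{eq-green}
(1+q)\,Gj-\int Gj(\cdot+y)\,\nu(dy)=j .
\end{equation}

\emph{Step 2: choice of a point.} Let $g(y)=\sum_{l\ge0}E[W_l(x_0);S_l=y]$. As $|g(y)|\le U(\{y\})$, this function is summable on bounded intervals. Decomposing at the first return time $T$ to $0$ gives $g(0)=r(x_0)+E[W_{T-1}(x_0);T<\infty]\,g(0)$, so $g(0)\ne0$. Decomposing at the last step gives
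\begin{equation}\label{eq-adj}
g(y)=r(x_0+y)\sum_zg(y-z)\,\nu(\{z\}),\quad y\neq0 .
\end{equation}
We claim that $\{g\ne0\}$ is unbounded above. Otherwise let $b\ge0$ be its supremum. Choose $\epsilon\in(0,h)$ with $\nu((h-\epsilon,h))<p$, and let $y$ maximize $|g|$ on $(b-\epsilon,b]$. Then $g(y)\neq0=g(y+h)$, and \eqref{eq-adj} at $y+h$ yields $p\,|g(y)|\le\nu((h-\epsilon,h))\,|g(y)|$. This is impossible. Since $f(+\infty)=1$, we can now fix $y_1>0$ such that $g(y_1)\ne0$ and $f(x_1)\ne0$, where $x_1=x_0+y_1$.

\emph{Step 3: a linear equation.} Let $\|\cdot\|$ be the $C^2$-norm on $[-2,2]$, and let $\mathcal B$ be the Banach space of complex $C^2$-functions on $\bR$ that vanish outside $[-2,2]$. For $J\in\mathcal B$ and small $\delta>0$, put $j(x)=\delta J((x-x_1)/\delta)$ and
\[
K_\delta J(s):=\delta^{-1}Gj(x_0+\delta s)=\sum_{l\ge0}E\Big[W_l(x_0+\delta s)\,J\Big(s+\frac{S_l-y_1}\delta\Big)\Big],\quad|s|\le2 .
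\]
Only terms with $|S_l-y_1|\le4\delta$ contribute. Treating $S_l=y_1$ separately, we obtain from Step 1
\[
\|K_\delta J-g(y_1)J\|\le C\Big(\delta+U\big([y_1-4\delta,y_1+4\delta]\setminus\{y_1\}\big)\Big)\|J\|=o(1)\,\|J\|
\]
as $\delta\downarrow0$. The functions $F_\delta(s)=\delta^{-1}f(x_0+\delta s)$ are bounded in $\|\cdot\|$, because $f(x_0)=0$. Fix $\chi\in\mathcal B$ equal to $1$ on $[-1,1]$. For small $\delta$, a Neumann series solves
\[
g(y_1)J+\chi\cdot\big(K_\delta J-g(y_1)J\big)=\chi F_\delta
\]
in $\mathcal B$, with $\|J\|$ bounded uniformly in $\delta$. Then $K_\delta J=F_\delta$ on $[-1,1]$. This means that $\tilde f:=f-Gj$ vanishes on $[x_0-\delta,x_0+\delta]$.

\emph{Step 4: the new exponent.} We have
\[
\tilde f(x_1+\delta s)=f(x_1+\delta s)-\delta\sum_{l\ge0}E\big[W_l(x_1+\delta s)\,J(s+S_l/\delta)\big].
\]
In the norm $\|\cdot\|$, this function of $s$ is within $O(\delta)$ of the constant $f(x_1)\ne0$. Define $k=j/\tilde f$ on $[x_1-2\delta,x_1+2\delta]$ and $k=0$ elsewhere. Then $k\in C_c^2(\bR)$ and $k^{(i)}=O(\delta^{1-i})$ for $i=0,1,2$. The function $\kappa(u)=k(-\log u)$ therefore satisfies $\|\kappa\|_{L^1}=O(\delta^2)$ and $\|\kappa''\|_{L^1}=O(1)$. By Lemma~\ref{lem-room}, $\widetilde\Psi=\Psi+\kappa\in\cS$ for small $\delta$. Finally, \eqref{eq-cp} and \eqref{eq-green} give
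\[
(1+q+k)\tilde f=\int\tilde f(\cdot+y)\,\nu(dy),\qquad\tilde f(+\infty)=1 .
\]
By uniqueness in \eqref{eq-cp}, $\tilde f$ is the function belonging to $\widetilde\Psi$.
\end{proof}

\subsubsection*{The dichotomy for compound Poisson processes}

\begin{theorem}\label{thm-inj}
Let $\xi$ be a compound Poisson process drifting to $+\infty$ that satisfies \eqref{eq-top}. Then $\Phi_\xi$ is injective if and only if $\nu_\xi$ is carried by $h\bZ$. More precisely:
\begin{enumerate}
\item If $\nu_\xi$ is carried by $h\bZ$, then $\widehat\mu$ has no real zero for any $\mu\in R_\xi$.
\item Otherwise there is $\mu\in R_\xi$ such that $\widehat\mu$ vanishes on an interval and $\Phi_\xi^{-1}(\{\mu\})$ is an infinite-dimensional convex set of exponents.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that $f(x)=0$. As $f(+\infty)=1$, we may assume that $f(x+h)\ne0$. For $j\ge1$, the process $x-jh+\xi$ cannot skip a lattice point on its way up, so it hits $x$ almost surely. Hence $f(x-jh)=0$ by \eqref{eq-FK}. Now \eqref{eq-cp} reads $0=pf(x+h)$, a contradiction. Injectivity follows from Corollary~\ref{cor-fibre}.

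(ii) By Propositions~\ref{prop-zero} and~\ref{prop-flat} there is $\widetilde\Psi\in\cS$ such that, for $\mu=\Phi_\xi(\widetilde\Psi)$, the function $\widehat\mu$ vanishes on an open interval $I\subset(0,\infty)$. By Lemma~\ref{lem-room} and Corollary~\ref{cor-fibre}, $\Phi_\xi(\widetilde\Psi+\kappa)=\mu$ for every $\kappa\in C_c^2(I)$ of sufficiently small $C^2$-norm. Convexity follows from Corollary~\ref{cor-fibre}.
\end{proof}

\begin{example}
Let $\xi=N+2N'$, where $N$ and $N'$ are independent Poisson processes with arbitrary positive rates. Then uncountably many L\'evy processes $\eta$ with different laws give the process \eqref{eq-GOU} the same stationary distribution. So the injectivity hypothesis in \cite[Theorem 2(ii)]{BLM} is not automatic. Alternating between two such laws shows that the uniqueness assumption in the last assertion of Theorem~\ref{thm-closed} is needed.
\end{example}

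\subsubsection*{Other L\'evy measures}

We return to general $\xi$. Injectivity can also hold because the equation $Af=qf$ has a unique continuation property. For the fractional Laplacian this property goes back to M.~Riesz, and for L\'evy operators it is studied by Berger and Schilling \cite{BeS}. Part (ii) below is an argument of that type.

\begin{proposition}\label{prop-ucp}
Let $\xi$ drift to $+\infty$, with arbitrary $\gamma_\xi$ and $\sigma_\xi^2$. Then $\Phi_\xi$ is injective in each of the following cases.
\begin{enumerate}
\item For some $h>0$, $\nu_\xi$ is a positive multiple of $\delta_h$ or of Lebesgue measure on $(0,h)$.
\item $\nu_\xi$ has density $n_+(y)$ for $y>0$ and $n_-(|y|)$ for $y<0$, where $n_\pm(y)=\int_{(0,\infty)}e^{-sy}\,m_\pm(ds)$ for non-negative measures $m_\pm$, and the support of $m_+$ has an accumulation point in $(0,\infty)$.
\end{enumerate}
\end{proposition}

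\begin{proof}
If $\Phi_\xi$ is not injective, then by Corollary~\ref{cor-fibre} some $f$ vanishes on a bounded interval $I=(a,b)$. Theorem~\ref{thm-crit}(iii), with test functions supported in $I$, gives
\begin{equation}\label{eq-ucp}
\int f(x+y)\,\nu_\xi(dy)=0,\quad x\in I .
\end{equation}
In case (i) it follows, directly or by differentiation, that $f=0$ on $I+h$. Iterating contradicts $f(+\infty)=1$.

In case (ii), the functions
\[
F_+(\zeta)=\int_b^\infty f(z)\,n_+(z-\zeta)\,dz,\qquad F_-(\zeta)=\int_{-\infty}^af(z)\,n_-(\zeta-z)\,dz
\]
are holomorphic for $\re\zeta<b$ and $\re\zeta>a$, respectively. They are bounded by $\nu_\xi((b-\re\zeta,\infty))$ and $\nu_\xi((-\infty,a-\re\zeta))$. By \eqref{eq-ucp}, $F_+=-F_-$ on $I$. So $F_+$ extends to a bounded entire function that tends to $0$ at $-\infty$, and hence $F_+=0$. For $t>0$ we have
\[
F_+(b-t)=\int e^{-st}L(s)\,m_+(ds),\quad\text{where } L(s)=\int_0^\infty e^{-sz}f(b+z)\,dz .
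\]
By uniqueness of Laplace transforms, $L$ vanishes on the support of $m_+$ in $(0,\infty)$. Being holomorphic for $\re s>0$, it vanishes identically. Thus $f=0$ on $(b,\infty)$, again a contradiction.
\end{proof}

\begin{remark}
Case (ii) covers gamma and stable subordinators, and the variance gamma, tempered stable (CGMY) and normal inverse Gaussian processes that drift to $+\infty$.
\end{remark}

\begin{remark}
The dichotomy of Theorem~\ref{thm-inj} does not extend to all compound Poisson processes. Jumps that are uniform on $(0,1)$ give an injective $\Phi_\xi$ by Proposition~\ref{prop-ucp}, whereas adding an arbitrarily small atom at $1$ destroys injectivity. So the support of $\nu_\xi$ does not decide the question. Unbounded jumps also behave differently. If $\nu_\xi(\{k\})=(1-a)a^{k-1}$ for $k\ge1$, with $0<a<1$, then by \eqref{eq-cp} the function $g=(1+q)f$ satisfies $g(x)=\big(a+(1-a)r(x+1)\big)g(x+1)$. Since $\re r>0$ and $g(+\infty)=1$, the function $f$ has no zero. Hence $\Phi_\xi$ is injective, although there are infinitely many positive jump sizes.
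\end{remark}

\begin{thebibliography}{99}

\bibitem{Behme} Behme, A.: Exponential functionals of L\'evy processes with jumps. ALEA Lat. Am. J. Probab. Math. Stat. \textbf{12}, 375--397 (2015)

\bibitem{BL} Behme, A., Lindner, A.: On exponential functionals of L\'evy processes. J. Theoret. Probab. \textbf{28}, 681--720 (2015)

\bibitem{BLM} Behme, A., Lindner, A., Maejima, M.: On the range of exponential functionals of L\'evy processes. In: S\'eminaire de Probabilit\'es XLVIII. Springer (2016). arXiv:1402.6559

\bibitem{BLMaller} Behme, A., Lindner, A., Maller, R.: Stationary solutions of the stochastic differential equation $dV_t=V_{t-}dU_t+dL_t$ with L\'evy noise. Stochastic Process. Appl. \textbf{121}, 91--108 (2011)

\bibitem{BLR} Behme, A., Lindner, A., Reker, J.: On the law of killed exponential functionals. arXiv:2003.02073

\bibitem{BS} Behme, A., Schnurr, A.: A criterion for invariant measures of It\^o processes based on the symbol. Bernoulli \textbf{21}, 1697--1718 (2015)

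\bibitem{BeS} Berger, D., Schilling, R.L.: On the unique continuation principle for a class of translation invariant nonlocal operators. arXiv:2604.02357

\bibitem{BertLM} Bertoin, J., Lindner, A., Maller, R.: On continuity properties of the law of integrals of L\'evy processes. In: S\'eminaire de Probabilit\'es XLI, Lecture Notes in Math. 1934, 137--159. Springer (2008)

\bibitem{BY} Bertoin, J., Yor, M.: Exponential functionals of L\'evy processes. Probab. Surveys \textbf{2}, 191--212 (2005)

\bibitem{DM} Doney, R.A., Maller, R.A.: Stability and attraction to normality for L\'evy processes at zero and at infinity. J. Theoret. Probab. \textbf{15}, 751--792 (2002)

\bibitem{EM} Erickson, K.B., Maller, R.A.: Generalised Ornstein--Uhlenbeck processes and the convergence of L\'evy integrals. In: S\'eminaire de Probabilit\'es XXXVIII, Lecture Notes in Math. 1857, 70--94. Springer (2005)

\bibitem{GK} Gnedenko, B.V., Kolmogorov, A.N.: Limit Distributions for Sums of Independent Random Variables, revised edition. Addison-Wesley (1968)

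\bibitem{LM} Lindner, A., Maller, R.: L\'evy integrals and the stationarity of generalised Ornstein--Uhlenbeck processes. Stochastic Process. Appl. \textbf{115}, 1701--1722 (2005)

\bibitem{MS} Minchev, M., Savov, M.: Recent developments in exponential functionals of L\'evy processes. arXiv:2510.19114

\bibitem{Sato} Sato, K.: L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press (1999)

\bibitem{YL} Yang, C.N., Lee, T.D.: Statistical theory of equations of state and phase transitions. I. Theory of condensation. Phys. Rev. \textbf{87}, 404--409 (1952)

\end{thebibliography}

\end{document}
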